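\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\AC}{\mathrm{AC}^{\mathrm{R}}_k}
\newcommand{\ARC}{\operatorname{ARC}}
\newcommand{\poly}{\operatorname{poly}}

\title{Sequence prediction for right-to-left automaticity:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\citet{Kosoy2026b} proved that a word of length $n$ and right-to-left $k$-automaticity $m$ can be predicted online with $O(km\log(km)\log n)$ mistakes, by an efficient algorithm whose memory is nearly linear in $m$ and polylogarithmic in $n$. We give a short, self-contained proof. The prediction is defined directly from the observed prefix, so there is no hypothesis automaton to repair, and the mistakes are counted by one telescoping product. The memory bound also improves, losing its term $m(\log n)^2$.
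\end{abstract}

\section{Introduction}
\label{sec:intro}

An algorithm that predicts a sequence symbol by symbol should run fast, have a proven bound on its mistakes, and succeed on a broad class of sequences. It is hard to have all three. The halving algorithm \citep{Littlestone1988}, for example, makes only logarithmically many mistakes in the size of the class, but it polls the entire class to do so.

\citet{Kosoy2026a} proposed to measure both the mistakes and the memory of a predictor against a stringological complexity of the sequence. One such measure is \emph{automaticity}, the number of states that an automaton needs in order to compute the symbol at position $t$ from the base-$k$ digits of $t$. That paper treats automata which read the most significant digit first. The main theorem of its sequel \citep[Theorem~3.4]{Kosoy2026b} treats the opposite, right-to-left (RTL) order. For a word of length $n$ and RTL automaticity $m$, over an alphabet of size $\sigma$, it gives an efficient predictor with
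\begin{equation}
\label{eq:original}
O\bigl(km\log(km)\log n\bigr)\text{ mistakes and }
O\bigl(m(k\log m\log n+(\log n)^2+\log\sigma)\bigr)\text{ bits of state.}
\end{equation}

Kosoy's predictor, Tabular Plurality, keeps the transition tables of a tentative automaton and repairs them when a symbol refutes them. Her proof first shows that three invariants survive each kind of repair, although they may fail in the middle of an update. It then matches the entries of the tables with the positions of a game on a tree, and bounds the mistakes in that game. A later paper \citep{Kosoy2026c} extends the tables and the repair procedure to several bases at once. We know of no other approach to the theorem.

We prove \eqref{eq:original} without the repairs, the invariants or the matching (Theorem~\ref{thm:main}). The point is to separate what is predicted from what is stored. The prediction is a plurality vote among certain arithmetic subsequences of the observed prefix. For each step size $k^h$, these subsequences form a list of at most $km$ words which only grows, and a product of multinomial coefficients bounds the mistakes on any such list. The state is simply the prefix in compressed form. It plays no part in the mistake bound, and updating it amounts to copying one path in a graph.

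The voting rule is, in substance, Kosoy's. Our leaders play the role of her representative states, we charge mistakes to levels as she does, and Lemma~\ref{lem:list} takes the place of her branch prediction bound \citep[Proposition~A.3]{Kosoy2026b}. What is new is the direct definition, the analysis and the implementation. The tools are classical. The subsequences are the truncated $k$-kernel of the word \citep{Allouche2003}, and counting pairwise distinguishable ones is the usual lower bound on automaticity \citep{Shallit1996a,Shallit1996b}. Multinomial coefficients are used as in enumerative coding \citep{Cover1973}. The compressed form is a layered version of the decision diagrams of \citet{Bryant1986}, analogous to the block dictionaries of \citet{Kosoy2026a}.

\citet{Kosoy2026b} also proves a second prediction theorem, for arithmetic repetition complexity. For completeness we give a short version of that proof too (Theorem~\ref{thm:arc}). It is independent of the rest, and there we claim no new idea.

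\section{Setting}
\label{sec:setting}

We use the model and the efficiency criteria of \citet{Kosoy2026b}.

\subsection{Preliminaries and Notation}

Words are over a finite alphabet $\Sigma$ of size $\sigma$ and are indexed from $0$. We write $\varepsilon$ for the empty word, $x[:t]$ for the first $t$ symbols of $x$, and $u\sqsubseteq v$ if $u$ is a prefix of $v$. Two words \emph{conflict} if they differ at a position where both are defined. We put $[N]:=\{0,\dots,N-1\}$, and $\log$ means $\log_2$.

\subsection{The Prediction Protocol}

A \emph{predictor} $\Pi$ holds a binary string as its state, starting from a fixed string $s_0$. In round $t$ on a word $x$, it computes a guess for $x[t]$ from $s_t$. It then sees $x[t]$ and computes $s_{t+1}$ from $s_t$ and $x[t]$. The number of wrong guesses is $M_\Pi(x)$, and $S_\Pi(x):=\max_{t<|x|}|s_t|$.

\subsection{Efficiency Criteria}

Let $C$ be a complexity measure on words. The predictor is \emph{statistically efficient} for $C$ if $M_\Pi(x)\le(C(x)+1)\poly(\log|x|)$. It is \emph{computationally feasible} if round $t$ takes time $\poly(|s_t|)$ and $S_\Pi(x)\le\poly(|x|)$. It is \emph{computationally efficient} for $C$ if, in addition, $S_\Pi(x)\le\poly(C(x),\log|x|)$.

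\section{Automaticity}
\label{sec:auto}

Fix a base $k\ge2$.

\begin{definition}
The \emph{RTL $k$-automaticity} $\AC(x)$ is the least number of states of a deterministic finite automaton with output that computes $x$ in the following sense. For some $\ell$ with $k^\ell\ge|x|$ and every $t<|x|$, the automaton outputs $x[t]$ after reading the $\ell$ base-$k$ digits of $t$ (padded with zeros), least significant first.
\end{definition}

For a word $w$, a \emph{level} $h\ge0$ and a residue $r\in[k^h]$, the \emph{column} of $r$ is the possibly empty word
\[
w_{h,r}:=w[r]\,w[r+k^h]\,w[r+2k^h]\cdots.
\]
The columns of one level have length $\lceil|w|/k^h\rceil$ or $\lfloor|w|/k^h\rfloor$, and the longer ones come first. Each column splits into $k$ columns of the next level:
\begin{equation}
\label{eq:split}
w_{h+1,\,r+ik^h}=(w_{h,r})_{1,i}\qquad(i\in[k]).
\end{equation}

\subsection{Column Plurality Algorithm}

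\begin{definition}
A residue $r\in[k^h]$ is a \emph{leader} of $w$ at level $h$ if there is no $q<r$ with $w_{h,r}\sqsubseteq w_{h,q}$. The \emph{voters} at level $h\ge1$ are the elements of
\[
V_h(w):=\{r\in[k^h]: r\bmod k^{h-1}\text{ is a leader of $w$ at level }h-1\}.
\]
\end{definition}

Since earlier columns are at least as long as later ones, $r$ is a leader exactly when its column conflicts with every earlier column of its level. We need the following facts, proved in Appendix~\ref{sec:leaders}.

\begin{lemma}
\label{lem:leaders}
For every word $w$ and level $h$:
\begin{enumerate}
\item A leader of $w$ is a leader of every extension of $w$.
\item If $h\ge1$, every leader is a voter.
\item If $r$ is not a leader, then $w_{h,r}\sqsubseteq w_{h,q}$ for some leader $q<r$.
\item If $w\sqsubseteq x$ and $h\le\lceil\log_k|x|\rceil$, then level $h$ has at most $\AC(x)$ leaders and at most $2\AC(x)$ distinct columns.
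\end{enumerate}
\end{lemma}

The \textbf{Column Plurality (CP)} predictor is Algorithm~\ref{alg:cp}. It finds the first level at which the column about to be extended is a prefix of an earlier one, and lets the voters of that level continue it. Ties are broken by a fixed order on $\Sigma$.

\begin{algorithm}[htbp]
\caption{CP Predict, after observing a word $w$ of length $t$}
\label{alg:cp}
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item \textbf{if} $t=0$ \textbf{then return} a fixed symbol
\item $h\leftarrow$ the least level at which $t\bmod k^h$ is not a leader of $w$
\item $r\leftarrow t\bmod k^h$;\quad $u\leftarrow w_{h,r}$
\item \textbf{return} a symbol $a$ maximizing $|\{q\in V_h(w): ua\sqsubseteq w_{h,q}\}|$
\end{enumerate}
\end{algorithm}

Let $H$ be the least integer with $k^H>t$. For $t\ge1$, the level in line~2 exists and satisfies $1\le h\le H$: the residue $0$ is a leader at level $0$, while $t$ has an empty column at level $H$ and so is not a leader there. The symbol that follows the first $|u|$ symbols of column $q$ has position $t-r+q$, which has been observed exactly when $q<r$. Hence
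\begin{equation}
\label{eq:vote}
ua\sqsubseteq w_{h,q}\quad\Longleftrightarrow\quad
q<r,\quad u\sqsubseteq w_{h,q}\quad\text{and}\quad w[t-r+q]=a.
\end{equation}

\begin{example}
Let $k=2$ and $w=0110100$, so $t=7$. The columns at level $1$ are $0110$ and $100$, and both residues are leaders. The columns at level $2$ are $01$, $10$, $10$ and $0$, and the residue $r=3$ is not a leader. Thus $h=2$ and $u=0$. All four residues are voters, but only the column $01$ continues $u$, so CP predicts $1$.
\end{example}

The state of CP consists of $t$ and the \emph{diagram} of $w$, a graph with layers $0,\dots,H$. Layer $h$ has one node for each distinct column of level $h$. For $h<H$, the node of a column $v$ stores only $k$ pointers, to the nodes of $v_{1,0},\dots,v_{1,k-1}$, which lie in layer $h+1$ by \eqref{eq:split}. The columns in layer $H$ have length at most $1$ and are stored explicitly.

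\begin{theorem}
\label{thm:main}
CP is statistically and computationally efficient for $\AC$, and round $t$ takes time polynomial in $|s_t|$ and $k$. For $n\ge2$ and $x\in\Sigma^n$, put $m:=\AC(x)$ and $L:=\lceil\log_k n\rceil$. Then:
\begin{enumerate}
\item \textbf{Statistical Efficiency:} $M_{\mathrm{CP}}(x)\le1+2kmL\log(km)$.
\item \textbf{Computational Efficiency:} $S_{\mathrm{CP}}(x)=O\bigl(kmL\log(2m)+m\log\sigma\bigr)$.
\end{enumerate}
\end{theorem}

The implied constant is absolute. As $L\le2\log n$, the theorem implies both bounds in \eqref{eq:original}.\footnote{If $m=1$, the term $k\log m\log n$ in \eqref{eq:original} vanishes, which matters only if $k$ is not regarded as a constant. In this case $x$ is a power of one symbol. To meet \eqref{eq:original} uniformly in $k$, encode any such prefix by its length and its symbol. Its diagram has at most two nodes per layer and can be rebuilt in time $\poly(k,|s_t|)$.} The proof is in Appendix~\ref{sec:cp}.

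\section{Arithmetic Repetition Complexity}
\label{sec:arc}

An \emph{equation} is a pair of arithmetic progressions $\alpha(s)=p+ds$ and $\beta(s)=p'+d's$, with integers $p,p'\ge0$ and $d,d'\ge1$, on a common finite domain $[\ell]$. It \emph{holds} in $x$ if reading $x$ along $\alpha$ and along $\beta$, skipping positions outside $x$, gives the same word.

\begin{definition}
An \emph{arithmetic repetition system} for $x$ consists of a set of \emph{literal} positions and a set of equations that hold in $x$. Every other position of $x$ must equal $\beta(s)$ for one of these equations and some $s$ with $\alpha(s)<\beta(s)$. The least total number of literals and equations in such a system is $\ARC(x)$.
\end{definition}

\begin{theorem}[{\citealp[Theorem~4.11]{Kosoy2026b}}]
\label{thm:arc}
There is a computationally feasible predictor that makes at most $(1+4\log n)\ARC(x)$ mistakes on every word $x$ of length $n\ge2$.
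\end{theorem}

The proof is in Appendix~\ref{sec:arc-proof}.

\appendix

\section{Column Plurality}
\label{sec:cp}

We first prove a counting lemma, then implement CP on the diagram, and finally prove Lemma~\ref{lem:leaders} and Theorem~\ref{thm:main}.

\subsection{Plurality in a Growing List}

Consider a list of words, initially with no entries, that grows by steps of two kinds: adding the entry $\varepsilon$, or appending a symbol to one entry. At any moment, let $N(v)$ be the number of entries having $v$ as a prefix, and let $N^+(v):=\sum_{b\in\Sigma}N(vb)$ be the number having $v$ as a proper prefix. A step that changes an entry $u$ to $ua$ is a \emph{surprise} if, just before it,
\[
N^+(u)\ge1\qquad\text{and}\qquad N^+(u)\ge2N(ua).
\]

\begin{lemma}
\label{lem:list}
If the list ends with at most $K$ entries, where $K\ge1$, then there are at most $2K\log K$ surprises.
\end{lemma}

\begin{proof}
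Consider the following product of multinomial coefficients, only finitely many of which differ from $1$:
\[
\Phi:=\prod_{v\in\Sigma^*}\frac{N^+(v)!}{\prod_{b\in\Sigma}N(vb)!}
=N^+(\varepsilon)!\prod_{v\ne\varepsilon}\frac{N^+(v)!}{N(v)!}.
\]
Initially $\Phi=1$. Since $N^+(v)\le N(v)$, the second expression shows that always $\Phi\le K!$.

Adding $\varepsilon$ does not change $\Phi$. Changing $u$ to $ua$ increments $N^+(u)$ and $N(ua)$ and no other count, so it multiplies $\Phi$ by
\[
\frac{N^+(u)+1}{N(ua)+1}\ge1.
\]
At a surprise this factor is at least $3/2$: it is at least $2$ if $N(ua)=0$, and at least $(2j+1)/(j+1)$ if $N(ua)=j\ge1$. So there are at most $\log_{3/2}K!\le2K\log K$ surprises.
\end{proof}

\subsection{Algorithm Description}
\label{sec:impl}

Suppose we hold $t$ and the diagram of a word $w$ of length $t$. We show how to predict and update in time polynomial in $|s_t|$ and $k$. The initial diagram is the single node $\varepsilon$.

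\paragraph{Subroutines.} To find the node of $w_{h,r}$, start at the root and follow the $h$ digits of $r$, least significant first. With $h=H$, this reads any symbol of $w$. Next, $v\sqsubseteq v'$ holds if and only if $v_{1,i}\sqsubseteq v'_{1,i}$ for all $i\in[k]$. We can therefore tabulate the prefix relation within every layer, working from layer $H$ back to the root.

\paragraph{Predict.} The only leader at level $0$ is $0$, and the leaders at level $h-1$ determine $V_h(w)$. By parts 2 and 3 of Lemma~\ref{lem:leaders}, the leaders at level $h$ are the voters whose column is not a prefix of a smaller voter's column. So we can list the voters and leaders of levels $1,\dots,H$ in turn. The lists are short, because distinct leaders of a level have distinct nodes. This gives line~2 of Algorithm~\ref{alg:cp}, and \eqref{eq:vote} gives the votes in line~4.

\paragraph{Update.} Appending $a$ to $w$ changes one column per level, namely $u_h:=w_{h,\,t\bmod k^h}$ becomes $u_ha$. Create the node $u_Ha=a$ in layer $H$. For $h=H-1,\dots,0$, create the node $u_ha$ by copying the node $u_h$ and redirecting its pointer number $\lfloor t/k^h\rfloor\bmod k$ to $u_{h+1}a$. These pointers are correct by \eqref{eq:split}. Whenever the layer already has a node with the same contents, use that node instead. As $v_{1,0},\dots,v_{1,k-1}$ determine $v$, this avoids all duplicates. Then delete the nodes that are unreachable from the new root $u_0a=wa$. Finally, if $t+1=k^H$, add a layer, in which each former last-layer node $v$ points to $v,\varepsilon,\dots,\varepsilon$. The result is the diagram of $wa$.

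\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Leaders}
\label{sec:leaders}

\begin{proof}[Proof of Lemma~\ref{lem:leaders}]
(1) Words that conflict still conflict after they are extended.

(2) If $p$ is not a leader at level $h-1$, then $w_{h-1,p}\sqsubseteq w_{h-1,q}$ for some $q<p$. By \eqref{eq:split}, $w_{h,\,p+ik^{h-1}}\sqsubseteq w_{h,\,q+ik^{h-1}}$ for every $i\in[k]$, so no $p+ik^{h-1}$ is a leader at level $h$.

(3) Take the least $q$ with $w_{h,r}\sqsubseteq w_{h,q}$. Then $q<r$, and $q$ is a leader because $\sqsubseteq$ is transitive.

(4) Take an automaton with $\AC(x)$ states that computes $x$ from $\ell$ digits, and note that $h\le\ell$. Color each $r\in[k^h]$ by the state reached on the $h$ lowest digits of $r$. The positions $r+jk^h$ and $q+jk^h$ have the same digits beyond the lowest $h$, so columns of the same color never conflict. Leaders conflict pairwise, and hence have distinct colors. Moreover, a column is determined by its color and its length, and there are at most two lengths.
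\end{proof}

\subsubsection{Statistical Efficiency}

In each round $1\le t<n$, line~2 of Algorithm~\ref{alg:cp} selects a level in $\{1,\dots,L\}$, because $k^L>t$. Fix such a level $h$. For the current prefix $w=x[:t]$, consider the list
\[
\bigl(w_{h,q}: q\in V_h(w)\bigr).
\]
By Lemma~\ref{lem:leaders}(4) it has at most $km$ entries, and by Lemma~\ref{lem:leaders}(1) no voter ever leaves it. It can therefore be grown by the steps of Lemma~\ref{lem:list}. For $t=0$ all entries are $\varepsilon$. To pass from $t$ to $t+1$, first append $x[t]$ to the entry of $t\bmod k^h$, if this residue is in $V_h(w)$. Then, for each new voter, add $\varepsilon$ and spell out its column one symbol at a time.

Suppose that round $t$ selects level $h$ and is a mistake. Let $r$ and $u$ be as in line~3, and put $a:=x[t]$. By the minimality of $h$, the residue $t\bmod k^{h-1}$ is a leader at level $h-1$, so $r$ is a voter. Thus the first step of this round changes $u$ to $ua$, and we check that it is a surprise. By Lemma~\ref{lem:leaders}(2,3), some voter $q<r$ has $u\sqsubseteq w_{h,q}$, so $N^+(u)\ge1$ by \eqref{eq:vote}. The predicted symbol $b\ne a$ has $N(ub)\ge N(ua)$, so $N^+(u)\ge2N(ua)$.

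By Lemma~\ref{lem:list}, level $h$ accounts for at most $2km\log(km)$ mistakes. Summing over the $L$ levels and adding round $0$ gives
\[
M_{\mathrm{CP}}(x)\le1+2kmL\log(km).
\]

\subsubsection{Compression Bound}

For $t<n$ we have $H\le L$, so each layer of the diagram has at most $2m$ nodes by Lemma~\ref{lem:leaders}(4). The at most $2kmL$ pointers take $O(\log(2m))$ bits each, and the last layer takes $O(m\log(2\sigma))$ bits. The layer sizes take $O(L\log(2m))$ bits, and $t$ takes $O(\log n)=O(kL)$ bits. Hence
\[
S_{\mathrm{CP}}(x)=O\bigl(kmL\log(2m)+m\log\sigma\bigr).
\]
The complete $k$-ary tree of depth $L$ gives an automaton for $x$, so $m\le2kn$. For fixed $k$, the two bounds therefore give $M_{\mathrm{CP}}(x)\le m\poly(\log n)$ and $S_{\mathrm{CP}}(x)\le\poly(m,\log n)\le\poly(n)$. With the running time from Appendix~\ref{sec:impl}, this proves Theorem~\ref{thm:main}. \qed

\section{Weighted Plurality for ARC}
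\label{sec:arc-proof}

This is the argument of \citet[Appendices~B and~C]{Kosoy2026b} without its general learning framework. The weight update is a variant of the one that she credits to Joshi et al., and the rules below are specialists in the sense of \citet{Freund1997}.

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
A \emph{rule} is a pair of infinite progressions $\alpha(s)=p+ds$ and $\beta(s)=p'+d's$. It is \emph{awake} in round $t$ if $\alpha(s)<\beta(s)=t$ for some $s\ge1$, and it then votes for $x[\alpha(s)]$. A rule that is awake before round $n$ has $p,d,p',d'<n$, so there are at most $n^4$ such rules.

Every rule starts with weight $1$. Predict by weighted plurality among the awake rules. After a mistake, double the weights of the awake rules that were right, and set the weights of the other awake rules to $0$. The predicted symbol had at least as much weight as the true one, so the total weight of the rules counted above never increases. Hence a positive weight is doubled at most $4\log n$ times. The state is the observed prefix, from which the weights can be recomputed in polynomial time.

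Fix a system of size $m=\ARC(x)$. At most $m$ positions are literal or equal to $\beta(0)$ for one of its equations. Any other position $t$ satisfies $\alpha(s)<\beta(s)=t$ for one of its equations and some $s\ge1$ in the domain of that equation. The rule extending that equation is awake in round $t$, and it has been right whenever it was awake, up to and including round $t$. So its weight is positive, and a mistake in round $t$ doubles it. There are at most $m$ such rules, which gives at most $m+4m\log n$ mistakes in all.
\end{proof}

\end{document}
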